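\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}[theor]{Lemma}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\PP}{\widehat{\mathcal{P}}}
\newcommand{\aug}{\operatorname{aug}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{Products of generalized Dehn twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Massuyeau and Turaev associate twists with the elements of the Malcev completion of a surface group. We prove that these twists generate the whole group of automorphisms of the completion which respect the boundary and the intersection form. We compute the largest number of factors needed, for every compact oriented surface of negative Euler characteristic and every field of characteristic zero. In genus $g\geq 2$ with connected boundary this number is $4g-2$, and it is attained by a classical mapping class.
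\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Dieudonn\'e \cite{Di}, every automorphism of an $n$-dimensional symplectic vector space over a field $\kk$ of characteristic zero is a product of at most $n+1$ transvections, and this bound is sharp. This paper establishes a non-abelian version of that theorem. The vector space is replaced by the Malcev completion $\hat\pi$ of a surface group, and the transvections by generalized Dehn twists.

Generalized Dehn twists originate in the work of Kawazumi and Kuno \cite{KK,Ku} on surfaces with connected boundary. Massuyeau and Turaev \cite{MT} constructed them from an arbitrary Fox pairing, and in particular on all oriented surfaces. On a surface, they attach a \emph{twist} $t_{k,\alpha}$ to any $k\in\kk$ and any $\alpha\in\hat\pi$. They prove that $t_{k,\alpha}$ is an automorphism of $\hat\pi$ lifting a transvection, and that $t_{1/2,\alpha}$ is the classical Dehn twist when $\alpha$ is a simple closed curve. If the boundary is connected, the group generated by the twists therefore lies between the mapping class group and the \emph{extended mapping class group}, which consists of all automorphisms of $\hat\pi$ fixing the boundary loop. Kuno, Massuyeau and Tsuji \cite[Section 4]{KMT} proved in this case, for $\kk=\QQ$, that the twists about closed curves generate a dense subgroup of the extended group; see also \cite{KM}. To our knowledge this is the closest earlier result.

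We prove that the twists generate the extended group itself, and that boundedly many factors suffice. Let $\Sigma$ be a compact connected oriented surface of genus $g$ with $b$ boundary components and negative Euler characteristic. Let $\PP(\Sigma)$ be the group of automorphisms of $\hat\pi$ which fix the boundary loop at the base point and preserve the conjugacy classes of the other boundary loops. For $b=0$, we take instead the outer automorphisms preserving the homological intersection form. Set
\begin{equation}\label{width}
w(g,b)=\begin{cases}
b-2 & \text{if } g=0,\\
4g+b-3 & \text{if } g\geq1,\ b\geq 1,\ (g,b)\neq(1,1),\\
4g-4 & \text{if } g\geq 3,\ b=0,\\
2g+1 & \text{if } (g,b)=(1,1) \text{ or } (2,0).
\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, says that \emph{every element of $\PP(\Sigma)$ is a product of at most $w(g,b)$ twists, and some element needs exactly $w(g,b)$ twists}. For $b\leq1$ the latter element can be taken to be a mapping class. Thus the formula of \cite{KK,MT} for a single Dehn twist extends to all mapping classes fixing the boundary, with a number of exponentials that depends only on the surface. We also obtain the converse of the theorem of \cite{MT} that the twists preserve a non-degenerate Fox pairing, and a uniform version of the density theorem of \cite{KMT}; see Section \ref{remarks}.

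The upper bound comes from a lifting theorem in the style of Hensel's lemma. A factorization of the homological action into transvections lifts to a factorization into twists as soon as the directions of the transvections span a subspace of codimension at most one. Homology explains only about half of the lower bound. For the full bound we use the Magnus representation, in which a product of $m$ twists gives rise to a Hermitian form that is a sum of $m$ norms. We then construct automorphisms whose forms admit no short expression of this kind.

Several ingredients are classical. The description of symplectic derivations by cyclic tensors is due to Kontsevich \cite{Ko}. Forms attached to products of unitary transvections go back to Wall \cite{Wa}, and the first claim of Lemma \ref{product} is a case of Scott's inequality \cite{Sc}. Suzuki \cite{Su} expressed the Magnus matrices of separating Dehn twists through equivariant intersection numbers. Lemma \ref{separating} is close to the work of Asada and Nakamura \cite{AN} on the images of the Johnson homomorphisms.

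Section \ref{sec:twists} recalls the twists and states the main theorem. The upper bound is proved in Section \ref{sec:lifting}. Sections \ref{sec:magnus} and \ref{sec:symbols} prepare the lower bound, which is proved in Section \ref{sec:lower}.

\section{Twists and the group $\PP(\Sigma)$}\label{sec:twists}

We fix a field $\kk$ of characteristic zero and a surface $\Sigma$ as in the introduction. If $b=0$, we remove an open disk from $\Sigma$, and the notation of Sections \ref{completions} and \ref{twists} refers to the resulting surface.

\subsection{Completions}\label{completions}
Let $\pi$ be the fundamental group at a point $*$ of the boundary, and let $\nu\in\pi$ be the oriented boundary loop through $*$. There are $q=\max(b-1,0)$ other boundary components. We join them to $*$ by disjoint arcs and obtain elements $z_1,\dots,z_q$ of $\pi$. The space $H=H_1(\pi;\kk)$ has dimension $n=2g+q$, and its intersection form is denoted by a dot.

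Let $\hat A$ be the completion of $\kk[\pi]$ with respect to the powers of the augmentation ideal, with its filtration $\hat A\supset\hat A_1\supset\hat A_2\supset\cdots$. Let $\hat\pi$ be its group of group-like elements and $\hat L=\log\hat\pi$ its Lie algebra of primitive elements. Since $\pi$ is free, the associated graded objects of $\hat A$ and $\hat L$ are the tensor algebra $T(H)$ and the free Lie algebra $L(H)=\bigoplus_jL_j(H)$. An \emph{H-automorphism} is a filtered algebra automorphism preserving the comultiplication. The homology class of $\alpha\in\hat\pi$ is written $[\alpha]$, the action of an automorphism $\psi$ on homology is written $\psi_*$, and an overbar denotes the antipode.

\subsection{The twists}\label{twists}
We list the facts from \cite{MT} that we use. Let $\eta$ be the homotopy intersection form. It is a left Fox derivative in the first variable and a right Fox derivative in the second. For $\alpha,\beta\in\pi$,
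\begin{equation}\label{eta}
\eta(\alpha,\beta)+\alpha\,\overline{\eta(\beta,\alpha)}\,\beta=-(\alpha-1)(\beta-1),\qquad
\eta(\alpha,\nu)=\eta(\nu,\alpha)=\alpha-1;
\end{equation}
see \cite[Sections 7.4, 9.4, 10.3]{MT}. Put $u^\gamma=\gamma^{-1}u\gamma$ for $\gamma\in\pi$, and extend this notation linearly and continuously in the exponent. The derived form of $\eta$ is given on loops in general position by
\begin{equation}\label{sigma}
\sigma(\alpha,\beta)=\beta\,\alpha^{\eta(\alpha,\beta)}=\sum_{p\in\alpha\cap\beta}\varepsilon_p(\alpha,\beta)\,\beta_{*p}\,\alpha_p\,\beta_{p*}.
\end{equation}
Both forms extend to $\hat A$. For $f,f'\in\hat A$, the map $\sigma(f,-)$ is a derivation, and $\sigma(ff',-)=\sigma(f'f,-)$. Moreover $\sigma(\hat A_i,\hat A_j)\subset\hat A_{i+j-2}$, and the induced pairing $\langle-,-\rangle$ on $T(H)$ satisfies
\begin{equation}\label{graded}
\langle h_1\cdots h_m,h\rangle=\sum_{i=1}^m(h_i\cdot h)\,h_{i+1}\cdots h_mh_1\cdots h_{i-1}\qquad(h,h_i\in H);
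\end{equation}
see \cite[Lemmas 2.2--2.5, 7.2]{MT}.

Let $k\in\kk$ and $\alpha\in\hat\pi$. The derivation $\sigma(k\log^2\alpha,-)$ is nilpotent on each $\hat A/\hat A_m$, is a coderivation, and satisfies
\begin{equation}\label{log}
\sigma(k\log^2\alpha,\beta)=2k\,\beta\,(\log\alpha)^{\eta(\alpha,\beta)}\qquad(\beta\in\hat\pi);
\end{equation}
see \cite[Lemmas 4.1, 5.3, 5.5]{MT}. Its exponential is the twist $t_{k,\alpha}$, an H-automorphism by \cite[Theorem 5.1]{MT}. By \cite[Section 4.3]{MT}, its action on $\hat A/\hat A_m$ depends only on $k$ and on $\alpha$ modulo $\hat A_m$, and its action on homology is the transvection
$$T_{k,a}(h)=h+2k(a\cdot h)a,\qquad a=[\alpha].$$
We call $a$ the \emph{direction} of the twist and of the transvection.

\subsection{The main theorem}
For $b\geq1$, let $\PP(\Sigma)$ be the group of H-automorphisms of $\hat A$ which fix $\nu$ and carry each $z_i$ to a conjugate of $z_i$ in $\hat\pi$. For $b=1$, this is the extended mapping class group of \cite{MT}, by \cite[Lemma 6.3]{MT}.

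For $b=0$, the completed group algebra of $\pi_1(\Sigma)$ is $\hat A/J$, where $J$ is the closed ideal generated by $\nu-1$. Let $\PP(\Sigma)$ be the group of H-automorphisms of $\hat A/J$ preserving the intersection form of $H$, modulo the conjugations by group-like elements. As in \cite[Section 9]{MT}, the twists of $\Sigma$ are the elements of $\PP(\Sigma)$ induced by the automorphisms $t_{k,\alpha}$.

The \emph{length} of an element of $\PP(\Sigma)$ is the least number of twists of which it is a product.

\begin{theor}\label{main}
The twists belong to $\PP(\Sigma)$ and generate it. The maximal length of an element of $\PP(\Sigma)$ is the number $w(g,b)$ given by \eqref{width}. If $b\leq1$, the maximum is attained by a mapping class of $\Sigma$.
\end{theor}

\subsection{The group $\Gamma$}
It is convenient to work on a surface with connected boundary. Attach $q$ bands, the $i$-th one joining the boundary component of $*$ to that of $z_i$, so as to get an oriented surface $\Sigma^+$. (For $b\leq1$ nothing is attached.) We use a superscript $+$ for the objects associated with $\Sigma^+$. The group $\pi^+$ is the free product of $\pi$ and the free group on $y_1,\dots,y_q$. Here $y_i$ follows the old boundary from $*$ to the $i$-th band, crosses this band, and returns to $*$ along the $i$-th arc. The loops $\nu$ and $y_iz_iy_i^{-1}$ can be drawn outside the interior of the old surface, and $\nu^+$ is a word in them.

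The space $H^+$ is symplectic, of dimension $N=n+q$. If $Z$ is the span of the classes $[z_i]$, then $H=Z^\perp$ in $H^+$. The leading term $\omega\in L_2(H^+)$ of $\log\nu^+$ is, up to sign, the bivector dual to the intersection form. A computation in a symplectic basis shows that, for a derivation $\delta$ of $T(H^+)$ and with a fixed sign,
\begin{equation}\label{omega}
\delta(h)=\sum_i(h_i\cdot h)w_i\ \text{ for all } h\in H^+\quad\Longrightarrow\quad\delta(\omega)=\pm\sum_i[h_i,w_i].
\end{equation}

Let $\Gamma$ be the group of H-automorphisms $\psi$ of $\hat A^+$ such that, for all $i$,
$$\psi(\hat\pi)=\hat\pi,\qquad\psi(\nu)=\nu,\qquad\psi(y_i)\in y_i\hat\pi,\qquad\psi(y_iz_iy_i^{-1})=y_iz_iy_i^{-1}.$$
Such a $\psi$ fixes $\nu^+$. Hence $\psi_*\in\Sp(H^+)$, and $\psi_*$ fixes $Z$ pointwise. Restriction to $\hat A$ if $b\geq1$, and reduction modulo $J$ if $b=0$, define a homomorphism $\Gamma\to\PP(\Sigma)$.

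\begin{lemma}\label{gamma}
For $\alpha\in\hat\pi$, the twist $t_{k,\alpha}$ of $\Sigma^+$ lies in $\Gamma$ and maps to the corresponding twist of $\Sigma$. The homomorphism $\Gamma\to\PP(\Sigma)$ is surjective. If $b\geq1$, its kernel consists of the products $t_{k_1,z_1}\cdots t_{k_q,z_q}$.
\end{lemma}

\begin{proof}
Let $f\in\hat A$. By \eqref{sigma}, the derivation $\sigma(f,-)$ of $\hat A^+$ extends the derivation $\sigma(f,-)$ of $\hat A$, kills $\nu$ and $y_iz_iy_i^{-1}$, and carries $y_i$ into $y_i\hat A$. This gives the first claim.

Let $b\geq1$. If $\varphi\in\PP(\Sigma)$ and $\varphi(z_i)=c_i^{-1}z_ic_i$, then $y_i\mapsto y_ic_i$ extends $\varphi$ to an element of $\Gamma$. If $\varphi$ is the identity, then $c_i$ commutes with the free generator $z_i$, so that $\log c_i\in\kk\log z_i$. By \eqref{sigma}, the twist $t_{k,z_i}$ carries $y_i$ to $y_i\exp(\pm2k\log z_i)$ and fixes $\pi$ and the other $y_l$. This identifies the kernel.

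Let $b=0$, and let $\mathfrak r\subset\hat L$ be the closed ideal generated by $\log\nu$. By Labute's theorem \cite{La}, the associated graded Lie algebra of $\hat L/\mathfrak r$ is $L(H)/(\omega)$. Thus the leading terms of the elements of $\mathfrak r$ are the homogeneous elements of the ideal $(\omega)$. As $\hat L$ is free, an automorphism of $\hat L/\mathfrak r$ which is symplectic on $H$ lifts to an automorphism $\psi$ of $\hat L$, and $\psi(\log\nu)-\log\nu\in\mathfrak r\cap\hat A_3$. The leading term of this difference has the form $\sum_i[h_i,w_i]$ with $h_i\in H$ and $w_i\in(\omega)$. By \eqref{omega}, it equals $-\delta(\omega)$ for a derivation $\delta$ of positive degree with values in $(\omega)$. Choose an automorphism $\epsilon$ of $\hat L$ which is the identity modulo $\mathfrak r$ and such that $\epsilon-1$ has leading term $\delta$. Replacing $\psi$ by $\epsilon\psi$ raises the degree of the difference. The process converges to a lift fixing $\nu$.
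\end{proof}

From now on, a \emph{twist in $\Gamma$} is an element $t_{k,\alpha}$ with $\alpha\in\hat\pi$ and $k\neq0$.

\section{Lifting products of transvections}\label{sec:lifting}

We prove a lifting theorem and deduce the upper bound in Theorem \ref{main}.

\subsection{Leading terms}
For $j\geq1$, let $\Gamma_j\subset\Gamma$ be the subgroup acting trivially on $\hat A^+/\hat A^+_{j+1}$. If $\psi\in\Gamma_j$, then $\psi-1$ induces a derivation $\delta_\psi$ of $T(H^+)$ of degree $j$, the \emph{leading term} of $\psi$. The map $\psi\mapsto\delta_\psi$ is additive on $\Gamma_j$, with kernel $\Gamma_{j+1}$. The definition of $\Gamma$ gives
$$\delta_\psi(H^+)\subset L_{j+1}(H),\qquad\delta_\psi(Z)=0,\qquad\delta_\psi(\omega)=0.$$

\begin{lemma}\label{leading}
Let $\psi\in\Gamma_j$, and let $a_1,\dots,a_m$ span a subspace $U$ of $H$.
\begin{itemize}
\item[(i)] If $U$ has codimension at most $1$ in $H$, then $\delta_\psi=\sum_i\langle a_iv_i,-\rangle$ for some $v_i\in L_{j+1}(H)$.
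\item[(ii)] If $b=0$ and $U$ is non-degenerate of codimension $2$, then $\delta_\psi=\sum_i\langle a_iv_i,-\rangle+\langle v\omega,-\rangle$ for some $v_i\in L_{j+1}(H)$ and $v\in L_j(H)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $\delta_\psi$ kills $Z$, we can write $\delta_\psi(h)=\sum_l(h_l\cdot h)w_l$ with $h_l\in Z^\perp=H$ and $w_l\in L_{j+1}(H)$. By \eqref{omega}, $\sum_lh_lw_l=\sum_lw_lh_l$, so this tensor is invariant under cyclic permutations. Then \eqref{graded} gives $(j+2)\delta_\psi=\sum_l\langle h_lw_l,-\rangle$.

In case (i), the quotient of $L(H)$ by the ideal generated by $U$ is abelian. So $w_l$ is a linear combination of elements $\ad_{x_1}\cdots\ad_{x_r}(a_i)$ with $x_1,\dots,x_r\in H$. Modulo commutators, $u[x,u']\equiv[u,x]u'$ in $T(H)$. Moving the brackets in this way from $a_i$ to $h_l$, we obtain (i). In case (ii), the quotient of $L(H)$ by the ideal generated by $U$ and $\omega$ is abelian, and the same argument applies.
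\end{proof}

\begin{lemma}\label{variation}
Let $u\in\hat L$ have linear part $a\in H$. Let $\tilde v\in\hat L\cap\hat A_{j+1}$, $j\geq1$, have class $v\in L_{j+1}(H)$. Then $t_{k,\exp u}^{-1}\,t_{k,\exp(u+\tilde v)}$ lies in $\Gamma_j$ and has leading term $2k\langle a\,M(v),-\rangle$, where $M$ is a linear automorphism of $L_{j+1}(H)$ depending only on $k$ and $a$.
\end{lemma}

\begin{proof}
Put $D=\sigma(ku^2,-)$ and $D'=\sigma(k(u+\tilde v)^2,-)$. The difference $D'-D$ raises the filtration degree by $j$, with leading term $2k\langle av,-\rangle$. On each quotient $\hat A^+/\hat A^+_m$ we have
$$e^{-D}e^{D'}-1=\int_0^1e^{-sD}(D'-D)e^{sD'}\,ds,$$
the integrand being a polynomial in $s$. Both $e^{sD}$ and $e^{sD'}$ act on $T(H^+)$ through $T_{sk,a}$. This transvection fixes $a$ and preserves $H$, and the pairing \eqref{graded} is $\Sp(H^+)$-equivariant. The formula of the lemma follows, with $M=\int_0^1T_{-sk,a}\,ds$ acting on $L_{j+1}(H)$. This operator is unipotent, hence invertible.
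\end{proof}

\begin{lemma}\label{inner}
Let $b=0$, and let $\tilde v\in\hat L\cap\hat A_j$, $j\geq1$, have class $v\in L_j(H)$. Then $\exp\sigma(\tilde v\log\nu,-)$ lies in $\Gamma_j$, has leading term $\langle v\omega,-\rangle$, and induces the conjugation by $\exp\tilde v$ on $\hat A/J$.
\end{lemma}

\begin{proof}
The derivation $\sigma(\tilde v\log\nu,-)$ raises the degree by $j$ and kills $\nu$. It is a coderivation, by polarization of the same fact for $\sigma(u^2,-)$, $u\in\hat L$. This gives the first two claims. For $\gamma,\beta\in\pi$, formula \eqref{eta} gives $\eta(\gamma\nu,\beta)=\eta(\gamma,\beta)+\gamma\beta-\gamma$. Hence $\sigma(\gamma(\nu-1),\beta)\equiv\gamma\beta-\beta\gamma$ modulo $J$. By linearity and continuity, $\sigma(f(\nu-1),-)\equiv\ad_f$ modulo $J$ for all $f\in\hat A$. Finally, $\tilde v\log\nu=f(\nu-1)$ with $f\equiv\tilde v$ modulo $J$.
\end{proof}

\subsection{The lifting theorem}

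\begin{theor}\label{lifting}
Let $\psi\in\Gamma$ and suppose that $\psi_*=T_{k_1,a_1}\cdots T_{k_m,a_m}$, where all $k_i\neq0$ and the vectors $a_i\in H$ span a subspace $U$.
\begin{itemize}
\item[(i)] If $U$ has codimension at most $1$ in $H$, there are $\alpha_i\in\hat\pi$ with $[\alpha_i]=a_i$ and $\psi=t_{k_1,\alpha_1}\cdots t_{k_m,\alpha_m}$.
\item[(ii)] If $b=0$ and $U$ is non-degenerate of codimension $2$, the same conclusion holds in $\PP(\Sigma)$.
\end{itemize}
\end{theor}

\begin{proof}
Choose $u_i\in\hat L$ with linear part $a_i$. Put $t_i=t_{k_i,\exp u_i}$ and $\theta=t_1\cdots t_m$, so that $\theta^{-1}\psi\in\Gamma_1$. Suppose that $\theta^{-1}\psi\in\Gamma_j$. Add to each $u_i$ an element of $\hat L\cap\hat A_{j+1}$ with class $v_i$. This replaces $t_i$ by $t_i\epsilon_i$ with $\epsilon_i\in\Gamma_j$, and $\theta$ by
$$\theta'=\theta\,(s_1^{-1}\epsilon_1s_1)\cdots(s_m^{-1}\epsilon_ms_m),\qquad s_i=t_{i+1}\cdots t_m.$$
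By Lemma \ref{variation}, the leading term of $\theta^{-1}\theta'$ is $\sum_i\langle a_i'v_i',-\rangle$, where
$$a_i'=(s_i)_*^{-1}(a_i),\qquad v_i'=2k_i\,(s_i)_*^{-1}M_i(v_i).$$
The $v_i'$ are arbitrary elements of $L_{j+1}(H)$. Since $a_i'-a_i$ is a linear combination of $a_{i+1},\dots,a_m$, the $a_i'$ span $U$. In case (i), Lemma \ref{leading} therefore allows us to choose the $v_i$ so that $\theta'^{-1}\psi\in\Gamma_{j+1}$. As $j\to\infty$, the $u_i$ converge in $\hat L$, and the exponentials of their limits are the required $\alpha_i$.

In case (ii), a leading term $\langle v\omega,-\rangle$ may remain at step $j$. We remove it by multiplying $\psi$ on the right by an automorphism as in Lemma \ref{inner}. The product of these automorphisms converges, and so does the product of the corresponding conjugating elements. Hence the image of $\psi$ in $\PP(\Sigma)$ is unchanged in the limit.
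\end{proof}

\subsection{Proof of the upper bound}\label{upper}
We use Dieudonn\'e's theorem in the following form \cite{Di}, \cite[Section 2.1]{OM}. Let $S\in\Sp(H^+)$ and $s=\operatorname{rank}(S-1)$. If $S$ does not have order $2$, the least number of transvections with product $S$ is $s$. If $S$ has order $2$, it is $s+1$. In the first case the directions necessarily span $\Ima(S-1)$. In the second case $\Ima(S-1)$ is non-degenerate, and we get the same property by applying the theorem inside this subspace.

Let $\varphi\in\PP(\Sigma)$, lift it to $\psi\in\Gamma$, and put $S=\psi_*$. As $S$ fixes $Z$, we have $\Ima(S-1)\subset H$. Appending a pair $T_{1,a}T_{-1,a}$ to a factorization of $S$ adds an arbitrary vector $a\in H$ to the directions. So, if $S$ does not have order $2$, Theorem \ref{lifting}(i) shows that the length of $\varphi$ is at most
\begin{equation}\label{count}
s+2(n-1-s)=2n-2-s\ \text{ if } s\leq n-1,\qquad\text{and}\qquad n\ \text{ if } s=n.
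\end{equation}
If $S$ has order $2$, then $s\geq2$ and these bounds increase by one.

\emph{The case $b=1$.} We get the bound $\max(2n-2,n+1)=w(g,1)$.

\emph{The case $b\geq2$, $g\geq1$.} By Lemma \ref{gamma}, we may replace $S$ by
$$S_k=S\prod_iT_{k,[z_i]}=S+2k\sum_i([z_i]\cdot-)[z_i].$$
For all but finitely many $k$, the rank of $S_k-1$ is at least $q$. Also $S_k^2=S^2\prod_iT_{2k,[z_i]}$ is the identity for at most one $k$. Thus \eqref{count} gives the bound $\max(2n-2-q,n)=4g+b-3$.

\emph{The case $g=0$.} Here $H=Z$, $n=q$, and $S(h)=h+\sum_{i,l}c_{il}([z_i]\cdot h)[z_l]$ for a symmetric matrix $(c_{il})$. By changing the lift, we may choose the diagonal entries freely. Choose the first $n-1$ of them so that the upper left minor of size $n-1$ is non-zero, and then the last one so that the determinant vanishes. Then $S$ is unipotent and $s=n-1$, and \eqref{count} gives the bound $n-1=b-2$.

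\emph{The case $b=0$.} Here $n\geq4$. If $S=-1$, we get the bound $n+1$. If $s\geq2$ and $S$ does not have order $2$, then \eqref{count} gives $2n-4$. In the remaining cases, either $s\leq1$, or $S$ has order $2$ and $2\leq s\leq n-2$. Then $\Ima(S-1)$ lies in a non-degenerate subspace of codimension $2$. Theorem \ref{lifting}(ii) gives the bounds $s+2(n-2-s)$ and $s+1+2(n-2-s)$ respectively, and both are at most $2n-4$. Altogether we get $\max(2n-4,n+1)=w(g,0)$. \qed

\section{The Magnus representation}\label{sec:magnus}

A product of twists over $\kk$ remains one over any extension of $\kk$. The automorphisms of large length constructed below are defined over $\QQ$. We may therefore assume, until Section \ref{remarks}, that $\kk$ is \emph{algebraically closed}.

\subsection{Magnus matrices}
Let $F\supset\kk$ be a field, and let $R=F[[\hbar]]$ with the $F$-linear involution $\bar\hbar=-\hbar$. For a matrix $X$ over $R$, we write $X^*$ for its conjugate transpose and $X_0$ for its reduction modulo $\hbar$. A \emph{norm} is an element $r\bar r$ with $r\in R$, possibly zero.

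A $\kk$-linear map $x:H^+\to F$ determines a continuous algebra homomorphism $\chi:\hat A^+\to R$ with $\chi(\gamma)=\exp(\hbar\,x([\gamma]))$ for $\gamma\in\hat\pi^+$. Fix a basis $\gamma_1,\dots,\gamma_N$ of $\pi^+$, which identifies $H^+$ with $\kk^N$. Expand $f\in\hat A^+$ as $\aug(f)+\sum_l\partial_l(f)(\gamma_l-1)$, and let $df\in R^N$ be the column with entries $\chi(\partial_lf)$. Let $p$ be the row with entries $\chi(\gamma_l)-1$. Then
\begin{equation}\label{d}
d(ff')=\aug(f')\,df+\chi(f)\,df',\qquad p\,df=\chi(f)-\aug(f),
\end{equation}
and $(d\gamma)_0=[\gamma]$ for $\gamma\in\hat\pi^+$. If $\psi\in\Gamma$ and $x\psi_*=x$, the chain rule gives a unique matrix $\psi^x$ such that $d\psi(f)=\psi^xdf$ for all $f$. This \emph{Magnus matrix} is multiplicative in $\psi$ and reduces to $\psi_*$ modulo $\hbar$.

Let $\Lambda$ be the matrix with entries $\Lambda_{il}=\chi(\eta(\gamma_l,\gamma_i)\gamma_i^{-1})$. For $\beta\in\hat\pi^+$, applying the antipode to the expansion of $\beta$ gives $\beta-1=\sum_i(\gamma_i-1)\gamma_i^{-1}\,\overline{\partial_i\beta}\,\beta$. Consequently
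\begin{equation}\label{Lambda}
\chi(\eta(\alpha,\beta)\beta^{-1})=(d\beta)^*\Lambda\,d\alpha\qquad(\alpha,\beta\in\hat\pi^+).
\end{equation}
In particular ${h'}^{T}\Lambda_0h=h\cdot h'$ for $h,h'\in H^+$. The identities \eqref{eta} on $\Sigma^+$ give
\begin{equation}\label{skew}
\Lambda+\Lambda^*=p^*p,\qquad(d\nu^+)^*\Lambda=p.
\end{equation}

\begin{lemma}\label{matrix}
Let $t_{k,\alpha}$ be a twist in $\Gamma$ with $x([\alpha])=0$, and put $e=d\alpha$. Then $pe=0$ and $t_{k,\alpha}^x=1+c\,ee^*\Lambda$, where $c$ is a unit of $R$ such that
$$c_0=-2k,\qquad c^{-1}-\bar c^{-1}=-e^*\Lambda e.$$
\end{lemma}

\begin{proof}
We have $\chi(\alpha)=1$, so $pe=0$ and $e^*\Lambda^*=-e^*\Lambda$. By \eqref{d}, $d(\log\alpha)=e$ and $d(\beta(\log\alpha)^f)=\chi(\beta)\overline{\chi(f)}\,e$ for $\beta\in\pi^+$ and $f\in\hat A^+$. Formulas \eqref{log} and \eqref{Lambda} now give
$$d\,\sigma(k\log^2\alpha,\beta)=2k\,(e^*\Lambda^*d\beta)\,e=-2k\,ee^*\Lambda\,d\beta.$$
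The scalar $\varepsilon=e^*\Lambda e$ satisfies $\bar\varepsilon=-\varepsilon$, so it lies in $\hbar R$. Exponentiating, we obtain the formula for $t^x_{k,\alpha}$ with $c=(\exp(-2k\varepsilon)-1)/\varepsilon$, read as a power series in $\varepsilon$. The last claim follows from the identity $(\exp(-u)-1)^{-1}+(\exp(u)-1)^{-1}=-1$.
\end{proof}

\subsection{The Hermitian form of a product of twists}
For $\psi\in\Gamma_1$, the matrix $\psi^x$ is defined for all $x$ and is congruent to $1$ modulo $\hbar$. Put
$$C_\psi=2(\psi^x+1)^{-1}(\psi^x-1),\qquad\Theta_\psi=\Lambda^*C_\psi.$$

\begin{lemma}\label{product}
Let $\theta\in\Gamma_1$ be a product of $m$ twists whose directions span $U$. Then $2\dim U\leq m$. If $x$ vanishes on $U$, then $\Theta_\theta$ is Hermitian, and there are $\lfloor m/2\rfloor$ linear forms on $R^N$ with the following property: for any $v$ in their common kernel, $v_0$ is orthogonal to $U$ and $v^*\Theta_\theta v$ is a norm.
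\end{lemma}

\begin{proof}
Let $x$ vanish on $U$; for the first claim we may take $x=0$. Let $1+c_ie_ie_i^*\Lambda$ be the matrix of the $i$-th factor and $a_i=(e_i)_0$ its direction. Let $X$ be the matrix with columns $e_1,\dots,e_m$. The matrix $G=X^*\Lambda X$ is skew-Hermitian by \eqref{skew}. Let $W$ be the upper triangular matrix with $W_{ii}=c_i^{-1}$ and $W_{il}=-G_{il}$ for $i<l$. Expanding the product, we find
$$\theta^x=1+XW^{-1}X^*\Lambda.$$
Lemma \ref{matrix} gives $W-W^*=-G$, so $B=W+G/2$ is Hermitian. It is invertible, because
$$\det(W^{-1}B)=\det\big(1+\tfrac12W^{-1}X^*\Lambda X\big)=\det\tfrac12(1+\theta^x)\equiv1\pmod\hbar.$$
Moreover $\frac12(1+\theta^x)XB^{-1}=XW^{-1}$. Hence $C_\theta=XB^{-1}X^*\Lambda$.

The symmetric matrix $B_0$ depends only on the $k_i$ and the $a_i\cdot a_l$, so its entries lie in $\kk$. The binomial series defines $P=(B_0B^{-1})^{1/2}$, which satisfies $P_0=1$ and $P^*B_0^{-1}P=B^{-1}$. Thus
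$$\Theta_\theta=\Phi^*B_0^{-1}\Phi,\qquad\text{where }\Phi=PX^*\Lambda,\quad\Phi_0(h)=(h\cdot a_i)_{i}.$$
In particular $\Theta_\theta$ is Hermitian. Since $\Theta_\theta\equiv0$ modulo $\hbar$, the subspace $\Ima\Phi_0\subset\kk^m$ is totally isotropic for the form $B_0^{-1}$. Its dimension is $\dim U$, whence $2\dim U\leq m$.

Choose a totally isotropic subspace in duality with $\Ima\Phi_0$, and extend it to a maximal totally isotropic subspace $Y$. Then $\dim Y=\lfloor m/2\rfloor$ and $Y^\perp\cap\Ima\Phi_0=0$. The condition $\Phi v\in R\otimes Y^\perp$ is given by $\lfloor m/2\rfloor$ linear forms. It implies $\Phi_0v_0=0$, that is, $v_0$ is orthogonal to $U$. It also implies that $v^*\Theta_\theta v$ is a norm, since $\dim(Y^\perp/Y)\leq1$ and every element of $\kk$ is a square.
\end{proof}

\section{Symbols}\label{sec:symbols}

We construct automorphisms whose Hermitian forms rarely take values that are norms. Only the first non-trivial term of the Magnus matrix is involved.

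\subsection{Admissible symbols}
We identify $\Sym^2H^+$ with the Lie algebra $\mathfrak{sp}(H^+)$ by letting $a^2$ act as $h\mapsto(h\cdot a)a$. We also view $\Sym^2H$ as the space of quadratic forms on the dual space $H^\vee$. Let $Q:H^\vee\to\Sym^2H$ be a homogeneous polynomial map of degree $j\geq1$. We say that $\psi\in\Gamma_1$ \emph{has symbol $Q$} if, for all $F$ and $x$,
$$\psi^x\equiv1+\hbar^jQ(x)\pmod{\hbar^{j+1}}.$$
Here $Q(x)$ stands for the value of $Q$ at the restriction of $x$ to $H$. In this case, for $v\in R^N$,
\begin{equation}\label{value}
v^*\Theta_\psi v\equiv\hbar^jQ(x)(y)\pmod{\hbar^{j+1}},\qquad\text{where } y=(v_0\cdot-)|_H\in F\otimes H^\vee.
\end{equation}
Symbols of a given degree add under composition. The group commutator of two elements with symbols $Q$, $Q'$ has symbol $[Q,Q']$, the bracket being taken pointwise.

The \emph{generic point} of a subspace $E\subset H^\vee$ is the tautological vector $x\in F\otimes E$, where $F=\kk(E)$ is the field of rational functions on $E$. We call $Q$ \emph{admissible} if, whenever $\dim E\geq2$ and $y\in F\otimes E$ is not a multiple of the generic point $x$, the element $Q(x)(y)$ is not a square in $F$. Zero counts as a square.

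An element $w\in\bigwedge^2H$ is regarded as an alternating form on $H^\vee$, so that $w(x,-)\in H$ for $x\in H^\vee$.

\begin{lemma}\label{admissible}
There are forms $f_1,\dots,f_M$ on $H^\vee$ of the same even degree and $w_1,\dots,w_M\in\bigwedge^2H$, all defined over $\QQ$, such that
$$Q(x)=(f_1(x)\cdots f_M(x))^2\sum_{i=1}^M\frac{w_i(x,-)^2}{f_i(x)}$$
is admissible.
\end{lemma}

\begin{proof}
Fix an even degree $D>n^2$ and put $M=n(n^2+1)$. Call a family $(f_i,w_i)_i$ \emph{adapted} to a subspace $E$ of dimension $e\geq2$ if there are a non-zero $\xi\in E$ and a set $I$ of $e-1$ indices such that
\begin{itemize}
\item[(a)] $f_i(\xi)=0$ if and only if $i\in I$;
\item[(b)] the differentials at $\xi$ of the functions $f_i|_E$, $i\in I$, are linearly independent;
\item[(c)] the linear forms $w_i(\xi,-)|_E$, $i\in I$, are linearly independent.
\end{itemize}

We first find a family adapted to every $E$. Fix $E$, and fix $n^2+1$ disjoint sets of $e-1$ indices. Call such a set $I$ \emph{regular} if the hypersurfaces $f_i=0$, $i\in I$, meet transversely in $\mathbb P(E)$ and (c) holds at each intersection point. By Bertini's theorem, this holds on a dense open set of the parameters $(f_i,w_i)_{i\in I}$. So the families with no regular set have codimension at least $n^2+1$. A regular set $I$ has $D^{e-1}\geq n^2+1$ intersection points, and any $n^2+1$ distinct points impose independent conditions on forms of degree $D$. So the families for which $I$ is regular and each of these points lies on a hypersurface with index outside $I$ also have codimension at least $n^2+1$. All other families are adapted to $E$. The non-adapted pairs (subspace, family) form a constructible set, and the Grassmannians of $H^\vee$ have dimension less than $n^2$. Hence a dense open set of families is adapted to every $E$. This set contains a rational point.

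Take such a family, a subspace $E$, and $\xi$, $I$ as above. Let $\mathcal O\subset F$ be the local ring of $E$ at $\xi$. By (b), the $f_i$ with $i\in I$ are part of a system of $e$ local parameters. Give these parameters positive real weights that are linearly independent over $\QQ$. The least weight of a monomial in a power series defines a valuation $\operatorname{val}$ on $F$, non-negative on $\mathcal O$. Its value group $V$ is freely generated by the weights.

Let $y\in F\otimes E$ not be a multiple of $x$, and put $r_i=w_i(x,y)\in F$. By (c), the forms $w_i(x,-)$, $i\in I$, are a basis of the dual of the free $\mathcal O$-module $(\mathcal O\otimes E)/\mathcal Ox$. Thus the $r_i$ with $i\in I$ are not all zero, and every $r_l$ is an $\mathcal O$-linear combination of them. Let $\mu=\min_{i\in I}\operatorname{val}(r_i)$. For $l\notin I$, condition (a) gives $\operatorname{val}(r_l^2/f_l)\geq2\mu$. The valuations of the non-zero terms $r_i^2/f_i$ with $i\in I$ lie in distinct non-zero classes of $V/2V$, and the least of them is smaller than $2\mu$. Therefore $Q(x)(y)$ is non-zero and its valuation is not in $2V$.
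\end{proof}

\subsection{Realization of symbols}
Fix $Q$ as in Lemma \ref{admissible}. Its degree is even, say $2l$, and $Q(x)\in\Sym^2(\Ker x)$ for all $x\in H^\vee$. Any non-zero multiple of $Q$ is admissible.

\begin{lemma}\label{realize}
Some product of twists with direction $0$, defined over $\QQ$, has symbol $Q$.
\end{lemma}

\begin{proof}
Suppose that $u\in\hat L\cap\hat A_{l+1}$ has class $\ad_{h_1}\cdots\ad_{h_{l-1}}[h,h']$. By \eqref{d},
$$du\equiv\hbar^l\,x(h_1)\cdots x(h_{l-1})\big(x(h)h'-x(h')h\big)\pmod{\hbar^{l+1}}.$$
By linearity, for any form $f$ of degree $l-1$ and any $w\in\bigwedge^2H$, there is $u\in\hat L\cap\hat A_{l+1}$ with $du\equiv\hbar^lf(x)w(x,-)$. By Lemma \ref{matrix}, the twist $t_{k,\exp u}$ has symbol
\begin{equation}\label{twistsymbol}
(-1)^{l+1}\,2k\,f(x)^2\,w(x,-)^2.
\end{equation}
Every rational form of degree $2l-2$ is a rational linear combination of squares of rational forms of degree $l-1$. So $Q$ is a sum of symbols \eqref{twistsymbol}.
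\end{proof}

\begin{lemma}\label{separating}
If $b\leq1$ and $g\geq2$, then a positive integer multiple of $Q$ is the symbol of a product of powers of Dehn twists about separating simple closed curves of $\Sigma^+$.
\end{lemma}

\begin{proof}
Here $H=H^+$. Write $x=(\xi\cdot-)$ with $\xi\in H$. Let $\mathcal S_j$ be the space of homogeneous polynomial maps of degree $j$ from $H$ to $\Sym^2H$ whose value at each $\xi\neq0$ lies in $\mathfrak p_\xi=\Sym^2(\xi^\perp)$. The Lie algebra $\mathfrak p_\xi$ is the annihilator of $\xi$ in $\mathfrak{sp}(H)$. It is the semidirect product of $\mathfrak{sp}_{2g-2}$ and the Heisenberg algebra $\mathfrak n_\xi=\xi\,\xi^\perp$, whose center is $\mathfrak z_\xi=\kk\,\xi^2$. As $g\geq2$,
\begin{equation}\label{perfect}
[\mathfrak p_\xi,\mathfrak p_\xi]=\mathfrak p_\xi,\qquad[\mathfrak p_\xi,\mathfrak n_\xi]=\mathfrak n_\xi,\qquad[\mathfrak n_\xi,\mathfrak n_\xi]=\mathfrak z_\xi.
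\end{equation}
Let $\mathcal S_j\supset\mathcal S_j'\supset\mathcal S_j''$ be the subspaces of maps with values in $\mathfrak n_\xi$ and $\mathfrak z_\xi$. The stabilizer of the line $\kk\xi$ in $\Sp(H)$ acts irreducibly on $\mathfrak p_\xi/\mathfrak n_\xi$, on $\mathfrak n_\xi/\mathfrak z_\xi$ and on $\mathfrak z_\xi$. Thus each of the three modules
\begin{equation}\label{three}
\mathcal S_j/\mathcal S_j',\qquad\mathcal S_j'/\mathcal S_j'',\qquad\mathcal S_j''
\end{equation}
embeds in the space of sections of an irreducible homogeneous vector bundle on $\mathbb P(H)$. By the Borel--Weil theorem \cite{Bo}, such a space is zero or an irreducible $\Sp(H)$-module. So each module \eqref{three} is zero or irreducible. When it is non-zero, evaluation at any $\xi\neq0$ maps it onto the corresponding fibre.

Let $W\subset H$ be the homology of a subsurface with one boundary component, and let $\xi_W$ be the orthogonal projection of $\xi$ to $W$. The Dehn twist about the boundary $\alpha$ of this subsurface is $t_{1/2,\alpha}$, by \cite[Theorem 8.3]{MT}. By \eqref{twistsymbol} with $l=1$, its symbol is $Q_W(\xi)=\xi_W^2$. Let $\mathcal T=\bigoplus_j\mathcal T_j$ be the Lie subalgebra of $\bigoplus_j\mathcal S_j$ generated by all $Q_W$. It is invariant under $\Sp_{2g}(\ZZ)$, hence under $\Sp(H)$ by Zariski density.

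We claim that, for even $j\geq2$, the space $\mathcal T_j$ contains elements representing non-zero classes in each of the modules \eqref{three}. By irreducibility, this implies $\mathcal T_j=\mathcal S_j$. For $j=2$ and $0\neq W\neq H$, such elements are
$$Q_W,\qquad Q_W-Q_{W^\perp}=\xi\,(2\xi_W-\xi),\qquad Q_H=\xi^2.$$
If the claim holds for $j$, then evaluation maps $\mathcal S_2,\mathcal S_j$ onto $\mathfrak p_\xi$ and $\mathcal S_2',\mathcal S_j'$ onto $\mathfrak n_\xi$. By \eqref{perfect}, the required elements of degree $j+2$ are found in $[\mathcal S_2,\mathcal S_j]$, $[\mathcal S_2,\mathcal S_j']$ and $[\mathcal S_2',\mathcal S_j']$. This proves the claim.

Thus $Q\in\mathcal S_{2l}$ is a linear combination of iterated brackets of the $Q_W$. The coefficients can be taken rational, as all these maps are defined over $\QQ$. Clear the denominators and take the corresponding product of iterated commutators of Dehn twists.
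\end{proof}

\section{The lower bound}\label{sec:lower}

We complete the proof of Theorem \ref{main}. Fix an element $\psi\in\Gamma_1$ with an admissible symbol $Q$ of degree $j\geq2$. We take it from Lemma \ref{separating} if $b\leq1$ and $g\geq2$, and from Lemma \ref{realize} otherwise. In both cases $\psi$ is a product of twists with direction $0$, so $\Theta_\psi$ is Hermitian for every $x$, by Lemma \ref{product}. Let $\varphi$ be the image of $\psi$ in $\PP(\Sigma)$.

\subsection{Counting linear forms}

\begin{lemma}\label{forms}
Let $U\subset H$ be a subspace with annihilator $E\subset H^\vee$. Let $x$ be the generic point of $E$, extended in any way to $H^+$. Suppose that there are $r$ linear forms on $R^N$ such that, for any $v$ in their common kernel, $v_0$ is orthogonal to $U$ and $v^*\Theta_\psi v$ is a norm. Then $r\geq n-1$.
\end{lemma}

\begin{proof}
The common kernel is a direct summand of $R^N$ of rank at least $N-r$. So its reduction $V\subset F\otimes H^+$ has dimension at least $N-r$. For $v_0\in V$, the form $y=(v_0\cdot-)|_H$ lies in $F\otimes E$. The first non-zero coefficient of a non-zero norm is a square in $F$, because $-1$ is a square. Hence $Q(x)(y)$ is a square, possibly zero, by \eqref{value}. If $\dim E\geq2$, admissibility gives $y\in Fx$. Thus, whatever $\dim E$ is, the map $v_0\mapsto y$ has rank at most $1$ on $V$. Its kernel lies in $F\otimes Z$. Therefore $N-r\leq q+1$, that is, $r\geq n-1$.
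\end{proof}

\subsection{Surfaces with boundary}
Let $b\geq1$, and suppose that $\varphi$ is a product of $m$ twists, with parameters $k_i$ and directions $a_i$. By Lemma \ref{gamma}, $\psi$ is the product of these twists and of $m'\leq q$ twists $t_{k_l',z_l}$, with $k_l'\neq0$ and distinct indices $l$. Lemmas \ref{product} and \ref{forms} give
$$m+m'\geq2n-2.$$
Hence $m\geq2n-2-q=4g+b-3$.

If $g=0$, then $H$ is totally isotropic, and the equality $\psi_*=1$ reads
$$\sum_ik_ia_i^2+\sum_lk_l'[z_l]^2=0\quad\text{in }\Sym^2H.$$
Comparing ranks, we get $m'\leq m$. Hence $m\geq n-1=b-2$.

\subsection{Closed surfaces}
Let $b=0$, and suppose that $\varphi$ is a product of $m\leq2n-5$ twists. Let $\theta\in\Gamma$ be the corresponding product and $U$ the span of the directions. The automorphism $\kappa=\psi^{-1}\theta$ induces on $\hat A/J$ the conjugation by some $\gamma\in\hat\pi$. In particular $\theta\in\Gamma_1$. Put $U'=U+\kk[\gamma]$. By Lemma \ref{product}, $\dim U'\leq n-2$. So the generic point $x$ of the annihilator of $U'$ is non-zero, and $p/\hbar$ is a surjective linear form on $R^N$.

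We compare $\Theta_\theta$ and $\Theta_\psi$. By \eqref{d}, we have $d(J)\subset R\,d\nu$. Since $\chi(\gamma)=1$, we also have $d(\gamma\beta\gamma^{-1})=d\beta-(p\,d\beta)\,d\gamma$ for $\beta\in\pi$. Hence
\begin{equation}\label{kappa}
\kappa^x=1-(d\gamma)\,p+(d\nu)\,\rho
\end{equation}
for some row $\rho$ over $R$. The matrices $\theta^x$ and $\psi^x$ preserve $\Ker p$ and fix $d\nu\in\Ker p$. By \eqref{kappa}, they induce the same operator on $\Ker p/R\,d\nu$, and so do $C_\theta$ and $C_\psi$. As $\Lambda^*d\nu=p^*$ by \eqref{skew}, the Hermitian form $\Delta=\Theta_\theta-\Theta_\psi$ vanishes on $\Ker p$.

Put $\lambda=(d\gamma)^*\Lambda$, so that $\lambda_0(h)=h\cdot[\gamma]$. Since $\psi^x\equiv1$ modulo $\hbar^2$ and $\kappa^x\equiv1$ modulo $\hbar$, formula \eqref{kappa} gives
$$\Delta\equiv\Lambda^*(\kappa^x-1)=-\lambda^*p+p^*\rho\pmod{\hbar^2}.$$
The Hermitian form $\Delta'=\Delta+\lambda^*p+p^*\lambda$ vanishes on $\Ker p$, and $\Delta'\equiv p^*(\rho+\lambda)$ modulo $\hbar^2$. So $\Delta'_0=0$, and the coefficient of $\hbar$ in $\Delta'$ has rank at most one. This coefficient is also skew-symmetric, so it vanishes. In a basis of $R^N$ for which $p/\hbar$ is the first coordinate, the non-zero entries of $\Delta'$ lie in the first row and the first column and are divisible by $\hbar^2$. Thus $\Delta'=p^*\lambda'+\lambda'^*p$ for a row $\lambda'$ with $\lambda_0'=0$. We conclude that
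$$\Delta=p^*\ell+\ell^*p,\qquad\text{where }\ell=\lambda'-\lambda.$$

If $\ell v=0$, then $v_0\cdot[\gamma]=0$ and $v^*\Theta_\psi v=v^*\Theta_\theta v$. Adjoin $\ell$ to the $\lfloor m/2\rfloor$ forms given by Lemma \ref{product} for $\theta$. We obtain at most $n-2$ forms satisfying the hypothesis of Lemma \ref{forms} for $U'$, a contradiction. So $\varphi$ has length at least $2n-4=4g-4$.

\subsection{End of the proof of Theorem \ref{main}}
The twists lie in $\PP(\Sigma)$ by Lemma \ref{gamma}, and all lengths are at most $w(g,b)$ by Section \ref{upper}. We have just shown that $\varphi$ has length $w(g,b)$, unless $(g,b)$ is $(1,1)$ or $(2,0)$. For $b\leq1$ and $g\geq2$, it is a mapping class by construction. In the two exceptional cases, take a mapping class acting as $-1$ on $H$. By Dieudonn\'e's theorem, its length is at least $2g+1$. \qed

\subsection{Remarks}\label{remarks}
In these remarks $\kk$ is again any field of characteristic zero.

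1. Let $\pi$ be a free group of finite rank $n\geq2$, and let $\rho$ be a non-degenerate Fox pairing in $\hat A$ such that $\nabla_\rho=\nu-1$ with $\nu\in\hat\pi$, in the notation of \cite[Section 6]{MT}. By \cite[Theorem 6.4]{MT}, the twists of $\rho$ preserve $\rho$. Conversely, \emph{every H-automorphism preserving $\rho$ is a product of at most $\max(2n-2,n+1)$ twists of $\rho$, and this bound is sharp}. Indeed, the leading term of $\log\nu$ is a non-degenerate bivector, so $n=2g$. A choice of symplectic basis, followed by successive corrections based on \eqref{omega}, yields an isomorphism of $\hat A$ with the completed group algebra of the surface of type $(g,1)$ that carries $\nu$ to the boundary loop. It carries $\rho$ to $\eta$ by \cite[Lemma 6.2]{MT}, and twists to twists by \cite[Lemma 3.4]{MT}. So Theorem \ref{main} applies.

2. Let $\kk=\QQ$ and $b\geq1$. Modulo $\hat A_m$, a positive power $\alpha^r$ of any $\alpha\in\hat\pi$ agrees with an element of $\pi$, and $t_{k,\alpha}=t_{k/r^2,\alpha^r}$. Hence every element of $\PP(\Sigma)$ acts on $\hat A/\hat A_m$ as a product of at most $w(g,b)$ twists about actual closed curves. This is the density theorem of \cite{KMT}, for any number of boundary components and with a number of factors independent of $m$.

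3. Let $b=1$. If $\varphi_*-1$ has rank at least $2g-1$, Theorem \ref{lifting} shows that the length of $\varphi$ equals the least number of transvections with product $\varphi_*$. For example, the monodromy of a fibred knot of genus $g$ in $S^3$ has length exactly $2g$.

4. For $b\geq2$, the element of maximal length given by Lemma \ref{realize} need not be a mapping class. We have not determined the maximal length of a mapping class in that case.

\end{document}
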